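\documentclass[aps,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cov}{\mathrm{Cov}}

\begin{document}

\title{Global Fits with Unknown Cross-Covariances:\\
Optimal Precision, Closure, and Decision-Level Targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Operationally, a global fit is one estimate of all parameters, from which any parameter combination can later be read off. We determine the precision that such a fit can guarantee when $m$ Gaussian experiments, each reporting at most $d$ numbers, come with individual error budgets but without cross-covariances. The benchmark is the best analysis dedicated to a single combination. We prove that: (a) the worst-case loss in root-mean-square error is of order $\min\{\sqrt m,\sqrt{d+\ln m}\}$, and no estimator, linear or nonlinear, does better; (b) at $z$ standard deviations the loss is $\min\{(1+\sqrt m)/2,\psi(d/z^2)\}$ to leading order for large $z$ and then large $m$, where $\psi$ is explicit and $\psi(0)=2$; (c) both limits are attained by the better of the ordinary $\chi^2$ fit and a closure fit that minimizes the largest experiment-level residual. Linear methods, including covariance intersection and inflated $\chi^2$ fits, can lose a factor $(1+\sqrt m)/2$ even when $d=1$. For 1024 scalar inputs at $5\sigma$, the closure fit reduces the guaranteed half-width from $82.5$ to at most $12.2$ dedicated standard errors.
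\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Inference in fundamental physics usually has two stages. Many experiments are reduced to one fit of effective parameters, and candidate models are then compared with that fit. The main conclusion of Turyshev's review \cite{Turyshev} is a criterion for when this procedure is decisive: parameter combinations must be measured redundantly, the measurements must pass closure tests, and their cross-covariances must enter the likelihood. The criterion is qualitative. Its last condition often cannot be met, because published results frequently lack their mutual correlations \cite{Koch,Meyer}. Three questions then arise: (i) what precision can still be guaranteed, (ii) which fit delivers it, and (iii) how much can be recovered from the closure residuals. We answer them for linear Gaussian experiments, with lower bounds that apply to every estimator.

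The established methods are linear in the data. Covariance intersection \cite{Julier} reweights the experiments, and is optimal among conservative linear rules for two inputs \cite{Trumpf}. Koch \cite{Koch} inflates the errors of the $\chi^2$ fit by a worst-case factor. Cocci and Plagborg-M{\o}ller \cite{Cocci} find the weights that minimize the worst-case error of one chosen combination; see Ref.~\cite{Cha} for related bounds. Their optimum is our benchmark. Its weights change with the combination, so the resulting estimates need not describe any single point in parameter space.

Two further ingredients are borrowed. The statistic minimized by our closure fit is the one that Koch \cite{Koch} proposed for testing fixed models. He set it aside for parameter estimation, mainly for lack of a distribution theory. Its minimizer is closely related to the polyhedral estimates of Juditsky and Nemirovski \cite{JN}. The constant $(1+\sqrt m)/2$ for linear maps comes from the theory of projection constants \cite{Grunbaum,KLL}. To our knowledge, the optimal precision over all estimators has not been determined before. That is the content of Theorems~\ref{th:rms} and~\ref{th:tail}, and the main work lies in their lower bounds.

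Section~\ref{sec:baseline} fixes the model and the benchmark, and Section~\ref{sec:results} states the results. Section~\ref{sec:upper} analyzes the two fits. Section~\ref{sec:lower} proves that they cannot be improved. Section~\ref{sec:targets} gives $5\sigma$ targets, Section~\ref{sec:roadmap} draws the consequences for combined analyses, and Section~\ref{sec:concl} concludes.

\section{The baseline inference framework}
\label{sec:baseline}

\subsection{Experiments and admissible noise}

Let $\theta\in\R^k$ be the parameters. After whitening by its quoted covariance, experiment $j$ reports
\begin{equation}
y_j=A_j\theta+\varepsilon_j\in\R^{d_j},\qquad d_j\le d,\quad j=1,\dots,m .
\end{equation}
The stacked matrix $A$, called the \emph{design}, has rank $k$. The noise is \emph{admissible} if it is centered and jointly Gaussian with $\Cov(\varepsilon_j)\preceq I$ for every $j$. Thus the quoted budgets are upper bounds, and nothing is assumed about cross-covariances.

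We write $X$ for the range of $A$, $P$ for the orthogonal projector onto $X$, and $Q=I-P$. The vector $Qy=Q\varepsilon$ contains all closure residuals. Throughout, $|\cdot|$ is the Euclidean norm and $Z$ is a standard normal variable. The level $\alpha$ and the significance $z$ are related by $\Prob(|Z|>z)=\alpha$, so $\alpha=\exp[-(1+o(1))z^2/2]$ as $\alpha\to0$.

\subsection{Dedicated analyses: the benchmark}

For a combination $u\cdot\theta$, duality of norms gives two expressions for the same quantity,
\begin{equation}
N(u)=\min\Big\{\sum_j|x_j| : \sum_jA_j^\top x_j=u\Big\}
=\max\Big\{u\cdot\theta : \max_j|A_j\theta|\le1\Big\}.
\label{eq:N}
\end{equation}
This is the worst-case standard error of Ref.~\cite{Cocci}, written for blocks. With the minimizing weights $x$, the estimate $\sum_jx_j\cdot y_j$ is unbiased and Gaussian. By the triangle inequality in $L^2$, its standard deviation is at most $N(u)$.

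No estimator of $u\cdot\theta$ has a better guarantee. If $\theta_u$ attains the maximum in Eq.~\eqref{eq:N}, the noise $ZA\theta_u$ is admissible. On the line $\theta=t\theta_u$ the data are then equivalent to $t+Z$, and $u\cdot\theta=tN(u)$. Minimaxity of a normal observation for its mean \cite{LC} shows that the optimal root-mean-square (rms) error is $N(u)$ and the optimal half-width at level $\alpha$ is $zN(u)$.

\subsection{Global fits: two figures of merit}

An estimator $\hat\theta$ is any measurable, possibly randomized, function of the data. It has \emph{error factor} $\pi$, or \emph{half-width} $w$ at level $\alpha$, if respectively
\begin{equation}
\E\,[u\cdot(\hat\theta-\theta)]^2\le\pi^2N(u)^2,
\qquad
\Prob\big(|u\cdot(\hat\theta-\theta)|>wN(u)\big)\le\alpha,
\end{equation}
for all $\theta$, all $u$ and all admissible noise. For each design take the infimum of $\pi$ or $w$ over estimators. Then take the supremum over designs with at most $m$ experiments of size at most $d$, and any $k$. Call the results $\Pi(m,d)$ and $W(m,d,\alpha)$. Both are nondecreasing in $m$ and $d$. The benchmark gives $\Pi\ge1$ and $W\ge z$.

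\section{Optimal precision: statements and scales}
\label{sec:results}

The two fits that we use are
\begin{equation}
\hat\theta_{\chi^2}=\arg\min_\theta\sum_j|y_j-A_j\theta|^2,
\qquad
\hat\theta_{\rm cl}=\arg\min_\theta\max_j|y_j-A_j\theta| .
\label{eq:fits}
\end{equation}
The second is the \emph{closure fit}. It is a convex program, and we break ties by minimal norm. Put $\lambda_m=(1+\sqrt m)/2$.

\begin{theorem}[rms error]
\label{th:rms}
There is an absolute constant $c>0$ such that, for all $m,d\ge1$,
\begin{equation}
c\min\{\sqrt m,\sqrt{d+\ln m}\}\le\Pi(m,d)\le
\min\big\{\lambda_m,\ 1+\sqrt{2d\ln2+4\ln m}\big\}.
\end{equation}
\end{theorem}

At high significance we can also find the leading constant. For $0<\delta<\infty$ define
\begin{equation}
J_\delta(b)=b^2-\delta-\delta\ln\frac{b^2}{\delta},
\qquad
\psi(\delta)=\sup\big\{a+\sqrt{a^2+b^2} : a,b>0,\ a^2+J_\delta(b)<1\big\},
\label{eq:psi}
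\end{equation}
and set $\psi(0)=2$, $\psi(\infty)=\infty$. We will need
\begin{equation}
1+\sqrt{1+\delta}\le\psi(\delta)\le2+\sqrt\delta,
\qquad
\psi(t^2\delta)\ge t\,\psi(\delta)\quad(0<t\le1).
\label{eq:psiprop}
\end{equation}
The lower bound follows by taking $b=\sqrt\delta$ and $a\to1$. The upper bound follows from $J_\delta(b)\ge(b-\sqrt\delta)^2$, and the last inequality from $J_{t^2\delta}(tb)=t^2J_\delta(b)$.

\begin{theorem}[decision-level half-width]
\label{th:tail}
(a) For all $m,d,\alpha$,
\begin{equation}
W(m,d,\alpha)\le\min\big\{\lambda_mz,\ \sqrt d+\sqrt{2\ln(2/\alpha)}+\sqrt{2\ln(2m/\alpha)}\big\},
\label{eq:finite}
\end{equation}
and the term $\sqrt d$ may be dropped when $d=1$.

(b) There are numbers $\eta_m\to0$ with the following property. Fix $m$, and let $\alpha\to0$ with $d/z^2\to\delta\in[0,\infty]$. Then
\begin{equation}
(1-\eta_m)\min\{\lambda_m,\psi(\delta)\}\le\liminf\frac Wz\le\limsup\frac Wz\le\min\{\lambda_m,\psi(\delta)\}.
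\label{eq:law}
\end{equation}

(c) If $m=4^l$ with $l\ge1$ and $\delta\ge(\lambda_m-1)^2$, then $W/z\to\lambda_m$.
\end{theorem}

In each upper bound the first entry is attained by $\hat\theta_{\chi^2}$ and the second by $\hat\theta_{\rm cl}$. The choice between them does not depend on the data. The comparison with linear methods is the following form of a classical fact \cite{Grunbaum,KLL}.

\begin{proposition}[linear fits]
\label{pr:lin}
For $m=4^l$, $l\ge1$, there is a design with $d=1$ on which every nonrandomized affine estimator has $\pi\ge\lambda_m$ and $w\ge\lambda_mz$.
\end{proposition}

Table~\ref{tab:regimes} summarizes the regimes.

\begin{table}[h]
\caption{Optimal worst-case loss $W/z$ relative to a dedicated analysis, to leading order for large $z$ and then large $m$. Linear fits lose $\sqrt m/2$ in every regime.}
\label{tab:regimes}
\begin{tabular}{lll}
\hline\hline
Size of each experiment\quad & Optimal fit\quad & Loss\\
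\hline
$d\ll z^2$ & closure & $2$\\
$d\sim z^2$ & closure & $\psi(d/z^2)$\\
$z^2\ll d\le mz^2/4$ & closure & $\sqrt d/z$\\
$d\ge mz^2/4$ & $\chi^2$ & $\sqrt m/2$\\
\hline\hline
\end{tabular}
\end{table}

\section{Fits that attain the limits}
\label{sec:upper}

Fix $u$, normalize $N(u)=1$, and let $x$ be the minimizing weights in Eq.~\eqref{eq:N}.

\subsection{The $\chi^2$ fit}

The error is the centered Gaussian variable $x\cdot P\varepsilon=(Px)\cdot\varepsilon$. Write $P=(I+U)/2$ with $U$ orthogonal. The standard deviation is at most
\begin{equation}
\sum_j|(Px)_j|\le\tfrac12\sum_j|x_j|+\tfrac12\sqrt m\,|Ux|\le\lambda_m ,
\end{equation}
since $|Ux|=|x|\le\sum_j|x_j|=1$. This gives the first entry of each upper bound.

\subsection{The closure fit}

Let $r=y-A\hat\theta_{\rm cl}$. Comparison with the true parameter gives $\max_j|r_j|\le\max_j|\varepsilon_j|$. The error equals $x\cdot\varepsilon-x\cdot r$, so
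\begin{equation}
|u\cdot(\hat\theta_{\rm cl}-\theta)|\le|G|+\max_j|\varepsilon_j|,
\label{eq:closure}
\end{equation}
where $G=x\cdot\varepsilon$ is centered Gaussian with variance at most one.

\paragraph{Finite-sample bounds.}
Since $\E e^{|\varepsilon_j|^2/4}\le2^{d/2}$, Jensen's inequality gives $\E\max_j|\varepsilon_j|^2\le2d\ln2+4\ln m$. This completes the upper bound in Theorem~\ref{th:rms}. The Gaussian tail bounds $\Prob(|G|>t)\le e^{-t^2/2}$ and $\Prob(|\varepsilon_j|>\sqrt d+t)\le e^{-t^2/2}$ \cite{Vershynin}, with a union bound, give Eq.~\eqref{eq:finite}. For $d=1$ the first tail bound also applies to $\varepsilon_j$.

\paragraph{Leading constant.}
Equation~\eqref{eq:finite} gives the upper bound in Eq.~\eqref{eq:law} for $\delta=0$ and $\delta=\infty$. Let $0<\delta<\infty$. For each $j$, the pair $(G,\varepsilon_j)$ is a linear image of a standard normal vector $\zeta=(\zeta_1,\zeta')\in\R\times\R^d$, and each of the two component maps has norm at most one. After a rotation, $|G|+|\varepsilon_j|\le|\zeta_1|+|\zeta|$.

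By Cram\'er's theorem for $\chi^2$ variables \cite{DZ}, the pair $(|\zeta_1|/z,|\zeta'|/z)$ obeys a large-deviation principle with speed $z^2/2$ and rate $a^2+J_\delta(b)$. This rate is convex and has compact level sets. Its infimum over $\{a+\sqrt{a^2+b^2}\ge\psi(\delta)+\eta\}$ therefore exceeds one for every $\eta>0$. Hence
\begin{equation}
m\,\Prob\big(|\zeta_1|+|\zeta|>(\psi(\delta)+\eta)z\big)=o(\alpha),
\end{equation}
which proves the upper bound in Eq.~\eqref{eq:law}.

\section{Correlations that no fit can resolve}
\label{sec:lower}

We use the usual minimax device of mixing over alternatives that the data cannot distinguish. For each experiment we construct admissible noise that biases the fit in a direction measured by that experiment. The constructions produce overlapping laws for the closure residuals, and no fit can correct all of them at once.

\subsection{Reduction to residuals}

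A \emph{scenario for experiment $i$} is a joint law of a unit vector $\omega\in\R^{d_i}$ and a noise $\varepsilon$ that is admissible conditionally on $\omega$ and on some auxiliary variables. A \emph{residual map} is a random map $g$ on $X^\perp$ with $g(R)\in R+X$, whose randomness is independent of all other variables. The first lemma is a version of the Hunt--Stein flat-prior argument \cite{LC}.

\begin{lemma}
\label{le:red}
Let $\varphi\ge0$ be bounded and nondecreasing. Suppose that an estimator satisfies $\E\varphi(|u\cdot(\hat\theta-\theta)|/N(u))\le C$ for all $\theta$, all $u\ne0$ and all admissible noise. Given finitely many scenarios and $\gamma>0$, there is one residual map such that, in each scenario,
\begin{equation}
\E\,\varphi\big(|\omega\cdot(g_i(Q\varepsilon)-\varepsilon_i)|\big)\le C+\gamma .
\end{equation}
\end{lemma}

\begin{proof}
Take an independent $\vartheta\sim\mathcal N(0,L^2I_k)$ and set $g(R)=R+A\vartheta-A\hat\theta(R+A\vartheta)$. Write $\varepsilon=Q\varepsilon+A\xi$. If the true parameter is $\vartheta$, the data are $y=Q\varepsilon+A(\vartheta+\xi)$, and
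\[
\varepsilon-A(\hat\theta(y)-\vartheta)=y-A\hat\theta(y).
\]
The right side is $g(Q\varepsilon)$ with $\vartheta+\xi$ in place of $\vartheta$. The combination $u=A_i^\top\omega$ has $N(u)\le1$, so the claim holds with bound $C$ after this replacement. The total variation distance between the laws of $(\omega,\varepsilon,\vartheta+\xi)$ and $(\omega,\varepsilon,\vartheta)$ tends to zero as $L\to\infty$, by dominated convergence. Since $\varphi$ is bounded, a large $L$ suffices.
\end{proof}

We call $\omega\cdot(g_i(Q\varepsilon)-\varepsilon_i)$ the \emph{error} of the scenario. For an estimator with half-width $w$, take $\gamma=\alpha$. With one scenario for each experiment, the lemma gives
\begin{equation}
\sum_{i=1}^m\Prob_i(|\text{error}|>w)\le2m\alpha .
\label{eq:budget}
\end{equation}

The second lemma shows that a fit cannot remove the residuals of all experiments.

\begin{lemma}
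\label{le:conf}
Let $y_j\sim\mathcal N(0,\sigma_j^2I_d)$ be independent, and put $\langle y,y'\rangle_\sigma=\sum_jy_j\cdot y_j'/\sigma_j^2$. There is a variable $V\sim\chi^2_{md-k}$ such that, for any residual map and conditionally on $V$ and $|y|_\sigma$,
\[
\langle y,g(Qy)\rangle_\sigma\ge V\quad\text{with probability at least }1/2 .
\]
\end{lemma}

\begin{proof}
Split $y=y^\parallel+y^\perp$ into its $\sigma$-orthogonal projection onto $X$ and the remainder. The two parts are independent, $V=|y^\perp|_\sigma^2$ is $\chi^2_{md-k}$, and $Qy=Qy^\perp$. Since $g(Qy)-y^\perp\in X$,
\[
\langle y,g(Qy)\rangle_\sigma=V+\langle y^\parallel,g(Qy^\perp)-y^\perp\rangle_\sigma .
\]
The reflection $y^\parallel\mapsto-y^\parallel$ preserves the law, $V$ and $|y|_\sigma$, and reverses the last term.
\end{proof}

\subsection{Equiangular designs and the limit of linear fits}

Arrange the data as an $m\times d$ matrix with rows $y_j$. In an \emph{equiangular design}, $Q$ acts on each column as an $m\times m$ orthogonal projector, also denoted $Q$, with $Q_{ii}=\beta\le1/2$ and $|Q_{ij}|=\mu>0$ for $i\ne j$. The identity $Q^2=Q$ gives $(m-1)\mu^2=\beta(1-\beta)$. Put $\lambda=1-\beta+(m-1)\mu$. We use two families.
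\begin{enumerate}
\item \emph{Hadamard designs.} For $m=4^l$, let $H$ be the $l$th tensor power of $2I_4-\mathbf1\mathbf1^\top$, and let $Q=(I-H/\sqrt m)/2$. Then $\beta=(1-1/\sqrt m)/2$, $\mu=1/(2\sqrt m)$ and $\lambda=\lambda_m$.
\item \emph{Conference designs.} If $m-1$ is a prime congruent to $1$ modulo $4$, there is a symmetric matrix $S$ with zero diagonal, off-diagonal entries $\pm1$ and $S^2=(m-1)I$ \cite{Paley}. The choice $Q=(I-S/\sqrt{m-1})/2$ gives $\lambda=\lambda_{m-1}$.
\end{enumerate}

Let $e_i$ be the $i$th basis vector of $\R^m$. The vectors
\begin{equation}
s^{(i)}=\frac{Qe_i}{\mu}-\Big(1+\frac\beta\mu\Big)e_i,
\qquad
\bar s^{(i)}=-\frac{Pe_i}{1-\beta}
\end{equation}
lie in $[-1,1]^m$ and have $i$th entry $-1$. They satisfy $Qs^{(i)}=(\lambda-1)Qe_i/\beta$ and $Q\bar s^{(i)}=0$. By convex combination, for every $0\le\rho\le\lambda-1$ there is a vector $s$ with
\begin{equation}
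s\in[-1,1]^m,\qquad s_i=-1,\qquad Qs=\rho\,Qe_i/\beta .
\label{eq:s}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{pr:lin}]
Use the Hadamard design with $d=1$. An affine estimator with a finite guarantee has $A\hat\theta=Ty+\text{const}$, where $T$ is a projection onto $X$; otherwise its bias is unbounded in $\theta$. Under the admissible noise $Zs^{(i)}$, the error in $A_i\theta$ is $Z(Ts^{(i)})_i$ plus a constant. Since $QT=0$ and $\mathrm{tr}\,T=(1-\beta)m$,
\[
\sum_i(Ts^{(i)})_i=\frac{\mathrm{tr}(TQ)}\mu-\Big(1+\frac\beta\mu\Big)\mathrm{tr}\,T=-m\lambda .
\]
Some $i$ therefore has a Gaussian error with standard deviation at least $\lambda=\lambda_m$, while $N(A_i^\top)\le1$. A constant offset cannot reduce either figure of merit.
\end{proof}

\subsection{The rms error: proof of Theorem~\ref{th:rms}}

\paragraph{Reference law.}
Take a Hadamard design with $m\ge4$ and $d\le m$. Let $B$ be the squared first coordinate of a uniform unit vector in $\R^d$. The probability of the event $\{1/4\le dB\le1\}$ is positive for every $d$ and tends to $\Prob(1/4\le Z^2\le1)$. It is therefore at least an absolute constant $p>0$.

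Let $\nu$ be the law of $\sqrt{dB/2}$ conditioned on this event. Under the reference law, the $\sigma_j$ are drawn independently from $\nu$, and then $y_j\sim\mathcal N(0,\sigma_j^2I_d)$ independently. Note that $1/8\le\sigma_j^2\le1/2$.

\paragraph{Scenarios.}
In scenario $i$, draw $y_j$ for $j\ne i$ as in the reference law. Independently, let $\omega$ be uniform and put
\begin{equation}
y_i=\sqrt{d/2}\,Z\omega,\qquad \varepsilon_j=y_j-\frac{P_{ji}}{P_{ii}}\,y_i\quad(1\le j\le m).
\end{equation}
Then $\varepsilon_i=0$ and $Q\varepsilon=Qy$. For $j\ne i$ we have $|P_{ji}/P_{ii}|\le1/\sqrt m$. Given $\omega$ and the $\sigma_j$, it follows that $\Cov(\varepsilon_j)\preceq(1/2+d/(2m))I\preceq I$, so the noise is admissible. The absolute error is $|\hat y_i\cdot g_i(Qy)|$, where $\hat y_i=y_i/|y_i|$.

The vector $Z\omega$ has the same law as $\sqrt B\,\zeta$, with $\zeta\sim\mathcal N(0,I_d)$ independent of $B$. Indeed, both are rotation invariant and have norm distributed as $|Z|$. Thus the law of $y$ in each scenario is at least $p$ times the reference law. For an estimator with error factor $\pi$, apply Lemma~\ref{le:red} with $\varphi(t)=\min\{t^2,md\}$ and sum over $i$:
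\begin{equation}
m(\pi^2+\gamma)\ge p\,\E_{\rm ref}\min\Big\{\sum_i(\hat y_i\cdot g_i)^2,\ md\Big\}.
\label{eq:rmsstep}
\end{equation}

\paragraph{The unavoidable error.}
Condition on the $\sigma_j$ and apply Lemma~\ref{le:conf}. Here $md-k=\beta md\ge md/4$. The Paley--Zygmund inequality gives $\Prob(V\ge md/8)\ge1/12$, and Markov's inequality gives $\Prob(|y|_\sigma^2>24md)\le1/24$. With probability at least $1/48$, we therefore have
\[
\frac{md}8\le\langle y,g\rangle_\sigma\le\sqrt8\,|y|_\sigma\Big[\sum_i(\hat y_i\cdot g_i)^2\Big]^{1/2},
\qquad |y|_\sigma^2\le24md .
\]
On this event the sum is at least $md/12288$. Letting $\gamma\to0$ in Eq.~\eqref{eq:rmsstep} gives $\pi\ge c_1\sqrt d$ with $c_1$ absolute. Round a general $m\ge4$ down to a power of four, and use monotonicity and $\Pi\ge1$. This yields, for all $m$ and $d$,
\begin{equation}
\Pi(m,d)\ge c_2\sqrt{\min\{m,d\}} .
\label{eq:md}
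\end{equation}

\paragraph{The logarithmic term.}
The unit sphere in $\R^n$ has a $1/2$-net of at most $5^n$ points \cite{Vershynin}. Given a design with $n$ experiments of size $n$, form a scalar design from the numbers $v\cdot y_j$, with $v$ in the net. Admissible noise remains admissible. The maximum of $v\cdot x$ over the net is at least $|x|/2$, so the second form of Eq.~\eqref{eq:N} shows that $N$ grows by at most a factor two. An estimator for the scalar design thus gives one for the original design with at most twice the error factor. Hence
\[
\Pi(n5^n,1)\ge\tfrac12\Pi(n,n)\ge\tfrac12c_2\sqrt n ,
\]
and so $\Pi(m,1)\ge c_3\sqrt{\ln m}$. Together with Eq.~\eqref{eq:md} and $\ln m\le m$, this proves Theorem~\ref{th:rms}. \qed

\subsection{The decision level: proof of Theorem~\ref{th:tail}}

In each construction below, $m$ is fixed and $z\to\infty$. Implied constants may depend on all parameters held fixed.

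\subsubsection{Small experiments}

Take $d=1$ and $X=\{x:\sum_jx_j=0\}$. In scenario $i$, let $\omega=1$ and $\varepsilon=Z(\mathbf1-2e_i)$. The residual $Q\varepsilon=(1-2/m)Z\mathbf1$ is the same in all scenarios. The entries of $g(Q\varepsilon)$ have mean $(1-2/m)Z$, so some $i$ has $\mathrm{sign}(Z)\,g_i\ge(1-2/m)|Z|$. Since $\varepsilon_i=-Z$ in that scenario, its absolute error is at least $(2-2/m)|Z|$. Equation~\eqref{eq:budget} gives $\Prob((2-2/m)|Z|>w)\le2m\alpha$. Hence, for every $\delta$,
\begin{equation}
\liminf W/z\ge2-2/m .
\label{eq:small}
\end{equation}

\subsubsection{Large experiments}

We show that, if an equiangular design with constant $\lambda$ and $m$ experiments exists, then
\begin{equation}
\liminf W/z\ge\min\{\lambda,\ 1+\sqrt\delta\}.
\label{eq:large}
\end{equation}
The case $\delta=0$ is trivial. Otherwise fix $0<\rho<\min\{\lambda-1,\sqrt\delta\}$, and a small $\eta\in(0,\rho)$ with $\rho/(1-2\eta)\le\lambda-1$. By monotonicity we may take $d=\lceil\rho^2z^2\rceil$.

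\paragraph{Reference law.}
Let $R=\beta^{-1/2}Q\Gamma$, where $\Gamma$ is an $m\times d$ matrix of independent standard normals. Then $R\in X^\perp$ and each row $R_j$ is $\mathcal N(0,I_d)$.

Fix $i$. The matrix $R'$ with rows $R_j-(Q_{ji}/\beta)R_i$ is independent of $R_i$. Its columns are independent with law $\mathcal N(0,K)$. Here $\beta K$ is the orthogonal projector onto $\{x\in\mathrm{range}\,Q:x_i=0\}$, and $K_{jj}\le1$. With $\omega=R_i/|R_i|$, decompose
\begin{equation}
R=f\omega^\top+R'',\qquad f=|R_i|\,Qe_i/\beta+R'\omega,\qquad R''=R'(I-\omega\omega^\top).
\end{equation}
The variables $|R_i|\sim\chi_d$ and $R'\omega\sim\mathcal N(0,K)$ are independent of each other and of $(\omega,R'')$. The $\chi_d$ density is at most one, so $f$ has a density on $\mathrm{range}\,Q$ that is bounded uniformly in $d$. Moreover, $f-\rho zQe_i/\beta$ is bounded in probability. The events
\[
\mathcal G_i=\{|f-\rho zQe_i/\beta|\le\eta z/2\}
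\]
therefore hold for all $i$ simultaneously with probability tending to one. On $\mathcal G_i$ we have $|R_i|=f_i\ge(\rho-\eta)z$.

\paragraph{Scenarios.}
In scenario $i$, draw $(\omega,R'')$ as above. Independently, let $s'$ be uniform on $[-1,1]^m$, and put
\begin{equation}
h=Zs',\qquad \varepsilon=h\omega^\top+R'' .
\end{equation}
Given $(\omega,s')$, we have $\Cov(\varepsilon_j)=s_j'^2\omega\omega^\top+K_{jj}(I-\omega\omega^\top)\preceq I$, so the noise is admissible. Also $Q\varepsilon=(Qh)\omega^\top+R''$ and $\omega\cdot\varepsilon_i=h_i$.

Let $z_1=(1-\eta)z$. On the cube $[-z_1,z_1]^m$, the density of $h$ is at least
\[
p_1=\Prob(z_1\le Z\le z_1+1)\,(2z_1+2)^{-m},\qquad\text{and}\quad p_1/\alpha\to\infty .
\]
Choose $s$ from Eq.~\eqref{eq:s} with $\rho/(1-2\eta)$ in place of $\rho$. Put $h^*=(1-2\eta)zs$, so that $Qh^*=\rho zQe_i/\beta$. The ball $\mathcal B$ of radius $\eta z$ about $h^*$ lies in the cube, and $h_i\le-(1-3\eta)z$ on $\mathcal B$.

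Restrict to $h\in\mathcal B$ and integrate over the kernel of $Q$. For large $z$, the vector $Qh$ then has density at least $p_1$ at every point of $\mathrm{range}\,Q$ within $\eta z/2$ of $Qh^*$. Consequently, the law of $(\omega,Q\varepsilon)$ restricted to $\{h\in\mathcal B\}$ is at least $p_2$ times the reference law of $(\omega,R)$ restricted to $\mathcal G_i$, where $p_2/\alpha\to\infty$.

\paragraph{The unavoidable error.}
Since $R\perp X$, every residual map satisfies $\sum_iR_i\cdot g_i(R)=\sum_i|R_i|^2$. Some $i$ therefore has $R_i\cdot g_i(R)/|R_i|\ge|R_i|$. On $\mathcal G_i$, the corresponding error in scenario $i$ is at least $(\rho-\eta)z+(1-3\eta)z$.

If $w<(1+\rho-4\eta)z$, the left side of Eq.~\eqref{eq:budget} is thus at least $p_2(1-o(1))$. This is impossible for small $\alpha$. Letting $\eta\to0$ and then increasing $\rho$ proves Eq.~\eqref{eq:large}. The Hadamard design gives Theorem~\ref{th:tail}(c).

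\subsubsection{Intermediate experiments}

We show that, for each fixed $0<\delta<\infty$,
\begin{equation}
\lim_{m\to\infty}\ \liminf_{\alpha\to0}W/z\ge\psi(\delta).
\label{eq:mid}
\end{equation}
Fix $a,b>0$ with $a^2+J_\delta(b)<1$. Put $r=\sqrt{a^2+b^2}$ and $M=r/a$, and fix a small $\eta>0$. Choose $n$, $m$ and unit vectors $v_1,\dots,v_m\in\R^n$ with
\[
n\le\eta m,\qquad |v_i\cdot v_j|\le\frac{\eta}{M+1}\quad(i\ne j).
\]
Independent uniform unit vectors satisfy this with positive probability when $m=\lceil n/\eta\rceil$ and $n$ is large, by concentration on the sphere \cite{Vershynin}. Take the design $X=\{(\Theta^\top v_j)_j:\Theta\in\R^{n\times d}\}$, for which $k\le\eta md$.

\paragraph{Scenarios.}
In scenario $i$, draw the following independently: a uniform unit vector $\omega$; Haar orthogonal matrices $O_j$; $c_i$ uniform on $[0,M]$; $c_j$ uniform on $[0,1-\eta]$ for $j\ne i$; and $\zeta=(\zeta_1,\zeta')\sim\mathcal N(0,I_d)$. Put
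\begin{equation}
y_i=c_i\zeta_1\omega,\qquad y_j=c_jO_j\zeta\quad(j\ne i),\qquad
\varepsilon_j=y_j-(v_i\cdot v_j)(1+c_i)\zeta_1\omega\quad(\text{all }j).
\end{equation}
Then $\varepsilon_i=-\zeta_1\omega$ and $Q\varepsilon=Qy$. Given everything except $\zeta$, each $\varepsilon_j$ is a linear image of $\zeta$ under a map of norm at most one. The noise is therefore admissible.

Consider the event
\[
\mathcal E=\{az\le\zeta_1\le(a+1)z,\ \ bz\le|\zeta'|\le(b+1)z\}.
\]
By the large-deviation principle of Sec.~\ref{sec:upper}, $\Prob(\mathcal E)\ge\exp[-(a^2+J_\delta(b)+o(1))z^2/2]$. Given $\zeta\in\mathcal E$, the $y_j$ are independent and rotation invariant, and $\omega=y_i/|y_i|$. Their norms are uniform on intervals of length $O(z)$ that contain $[0,(1-\eta)rz]$.

\paragraph{Reference law.}
Let the $y_j$ be independent $\mathcal N(0,\tau^2I_d)$ with $\tau\sqrt d=(1-2\eta)rz$. Since $\tau$ has a positive limit, the densities of the norms $|y_j|$ are uniformly bounded. The event $\mathcal G=\{\max_j|y_j|\le(1-\eta)rz\}$ has probability tending to one.

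It follows that the law of $y$ in each scenario, restricted to $\mathcal E$, is at least $p_3$ times the reference law restricted to $\mathcal G$. Here $p_3$ is a constant multiple of $\Prob(\mathcal E)z^{-m}$, so $p_3/\alpha\to\infty$.

\paragraph{The unavoidable error.}
By Lemma~\ref{le:conf} and the law of large numbers, with reference probability at least $1/2-o(1)$ the event $\mathcal G$ holds and
\[
\sum_iy_i\cdot g_i(Qy)\ge\tau^2V\ge(1-2\eta)m\tau^2d .
\]
Some $i$ then has $y_i\cdot g_i/|y_i|\ge(1-2\eta)^3rz\ge(1-6\eta)rz$. The corresponding error in scenario $i$ is at least $[a+(1-6\eta)r]z$.

Any smaller half-width would make the left side of Eq.~\eqref{eq:budget} at least $p_3(1/2-o(1))$, which is impossible for small $\alpha$. Monotonicity in $m$, followed by $\eta\to0$ and the supremum over $(a,b)$, proves Eq.~\eqref{eq:mid}.

\subsubsection{Uniformity across the three regimes}

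It remains to choose $\eta_m$ independently of $\delta$. Fix $0<\eta<1$, and choose $\delta_*>1$ such that $1+\sqrt\delta\ge(1-\eta)(2+\sqrt\delta)$ for $\delta\ge\delta_*$.
\begin{enumerate}
\item For $\delta\le\eta^2$, use Eq.~\eqref{eq:small} and $\psi(\delta)\le2+\eta$.
\item For $\delta\ge\delta_*$, use Eq.~\eqref{eq:large} with the largest conference design having at most $m$ experiments. Its constant is $(1-o(1))\lambda_m$, by the prime number theorem in arithmetic progressions. Equation~\eqref{eq:psiprop} gives $1+\sqrt\delta\ge(1-\eta)\psi(\delta)$.
\item For $\eta^2<\delta<\delta_*$, use the finite grid $\delta_l=\eta^2(1-\eta)^{-2l}$. If $\delta_l<\delta\le\delta_{l+1}$, apply Eq.~\eqref{eq:mid} at $\delta_l$ and use monotonicity in $d$. Equation~\eqref{eq:psiprop} gives $\psi(\delta_l)\ge(1-\eta)\psi(\delta)$.
\end{enumerate}
Only finitely many conditions on $m$ arise. Hence, for all sufficiently large $m$ and every $\delta$, we have $\liminf W/z\ge(1-\eta)^2\min\{\lambda_m,\psi(\delta)\}$. Since $\eta$ is arbitrary, Theorem~\ref{th:tail}(b) follows. \qed

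\section{Sensitivity targets at five standard deviations}
\label{sec:targets}

A fit with half-width $w$ separates $u\cdot\theta\le0$ from $u\cdot\theta>2wN(u)$ with both error probabilities at most $\alpha$. It does so by comparing $u\cdot\hat\theta$ with $wN(u)$. A sensitivity target set for a dedicated analysis is therefore met by the global fit if all error budgets are tightened by the factor $w/z$.

Table~\ref{tab:five} evaluates Proposition~\ref{pr:lin} and Eq.~\eqref{eq:finite} at $z=5$. Neither statement is asymptotic. For 1024 scalar inputs, the tightening needed on the worst design falls from $16.5$ to less than $2.5$.

\begin{table}[h]
\caption{Half-widths in units of $N(u)$ for scalar inputs at $5\sigma$ ($\alpha\simeq5.7\times10^{-7}$). A dedicated analysis has half-width $5$. For inputs of size $d>1$, add $\sqrt d$ to the last row.}
\label{tab:five}
\begin{tabular}{lcccc}
\hline\hline
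Number of experiments $m$ & 16 & 64 & 256 & 1024\\
\hline
Best linear fit, on the worst design\quad & 12.5 & 22.5 & 42.5 & 82.5\\
Closure fit, upper bound on every design\quad & 11.5 & 11.7 & 12.0 & 12.2\\
\hline\hline
\end{tabular}
\end{table}

\section{Roadmap: principles for combined analyses}
\label{sec:roadmap}

\subsection{Principle I: use closure to define the fit}

When many small experiments are combined, inflating the errors of a linear fit restores coverage but can leave a loss of order $\sqrt m$. Minimizing the largest residual reduces the rms loss to order $\sqrt{d+\ln m}$. At high significance with $d$ fixed, the loss falls to a factor two, and Eq.~\eqref{eq:small} shows that this factor cannot be lowered uniformly in $m$.

\subsection{Principle II: large data sets need cross-covariance information}

When $d\ge mz^2/4$, the plain $\chi^2$ fit is asymptotically optimal in the worst case. A harmful correlation can then occupy one direction in each data set and be concealed by ordinary noise in the others. No procedure based on the closure residuals improves the leading constant. A better uniform guarantee for a single fit requires additional information about the noise.

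\subsection{Principle III: preserve the separate inputs}

The loss comes from requiring one estimate to serve every combination. It is absent when an analyst can recompute the weights in Eq.~\eqref{eq:N} for the combination of interest. Combined analyses should therefore release each $y_j$ and $A_j$ together with the global fit.

\section{Conclusions}
\label{sec:concl}

We have replaced the qualitative closure criterion of Ref.~\cite{Turyshev} by an optimal guarantee for the case of missing cross-covariances. The cost of a global fit is of order $\min\{\sqrt m,\sqrt{d+\ln m}\}$ in rms error, and its leading constant at high significance is given by Eq.~\eqref{eq:law}. Two convex fits attain these limits. For small experiments, the closure fit improves the dependence on $m$ from a power law, which linear methods cannot avoid, to a logarithmic one.

The results have definite limits. They concern linear Gaussian experiments whose quoted budgets are valid upper bounds, and the lower bounds use the freedom for the true noise to be smaller than quoted. They describe the worst design of a given size, so a particular design may allow a better fit. The constant $c$ in Theorem~\ref{th:rms} has not been optimized, and the exact value of $W$ at finite $m$ and $z$ remains open.

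\end{document}
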